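\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumerate}
\usepackage[left=3.5cm,right=3.5cm]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{dfn}[prop]{Definition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{mlemma}[prop]{Main Lemma}
\newtheorem{fact}[prop]{Fact}
\newtheorem{obs}[prop]{Observation}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{mthm}[prop]{Main Theorem}
\newtheorem{mcor}[prop]{Main Corollary}
\newtheorem{clm}[prop]{Claim}
\newtheorem{quest}[prop]{Question}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\omg}{{\omega_1}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\uhr}{\upharpoonright}
\DeclareMathOperator{\htt}{ht}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}

\title[Minimal uncountable partial orders and spaces]{There may be only three minimal uncountable partial orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
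\subjclass[2020]{03E35, 03E05, 06A07, 54A35}
\keywords{minimal partial order, minimal space, Aronszajn tree, Suslin tree, uniformization, weak diamond}

\begin{document}

\begin{abstract}
We prove that, consistently, $\omg$, $-\omg$ and the antichain of size $\aleph_1$ are the only uncountable partial orders that embed into all of their uncountable subsets. In the same model, an uncountable Hausdorff space of character at most $\cont$ that embeds into all of its uncountable subspaces must be discrete. The model satisfies CH and has a Suslin tree. Both results come from a single theorem on set systems, and the first extends theorems of J. Moore and D. Soukup on linear orders.
\end{abstract}

\maketitle

By Ramsey's theorem, every infinite partial order contains a copy of $\omega$, a copy of its reverse $-\omega$, or an infinite antichain. Hence only three infinite partial orders embed into all of their infinite subsets. Among infinite Hausdorff spaces, the countable discrete space alone has the corresponding property; Ginsburg and Sands \cite{GS} found the full list when no separation axiom is assumed.

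At $\omg$ the Ramsey-type statements fail. Sierpi\'nski \cite{Si33} built an uncountable partial order in which all chains and antichains are countable, and the real line has no uncountable discrete subspace. Our concern is whether the classification can survive nonetheless. Call an uncountable partial order or topological space \emph{minimal} if it embeds into each of its uncountable subsets, taken with the induced structure. The obvious examples are $\omg$, $-\omg$, the antichain of size $\aleph_1$ and the discrete space of size $\aleph_1$. Does ZFC provide any other minimal partial order, or any other minimal Hausdorff space?

For linear orders, this question has a long history. A diagonal argument shows that no set of reals is minimal under the Continuum Hypothesis (CH) \cite{Si32,DM}. On the other hand, in Baumgartner's model where all $\aleph_1$-dense sets of reals are isomorphic \cite{B73}, such a set is minimal both as an order and as a space. Baumgartner also obtained a minimal Suslin line from $\diamondsuit^+$ (see \cite{B82} and the correction in \cite{ssl}), and Cummings, Eisworth and Moore \cite{CEM} obtained a minimal Countryman line from $\diamondsuit$. The negative answer is due to Moore \cite{Moore}: consistently, $\pm\omg$ are the only minimal uncountable linear orders. D. Soukup \cite{Soukup} reached the same conclusion in the presence of a Suslin tree, and Lamei Ramandi and Moore \cite{LM} proved an analogue for non-$\sigma$-scattered linear orders.

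These theorems do not decide the question for partial orders. Indeed, a minimal partial order that is not linear contains no uncountable linear order at all, and $\diamondsuit$ yields such examples besides the antichain (Proposition \ref{prop:example}). On the topological side, CH is known to exclude non-discrete Hausdorff spaces of size $\aleph_1$ that are \emph{homeomorphic} to all of their uncountable subspaces (see \cite{Brian} on the Toronto problem). That argument rests on hereditary separability. When we ask only for embeddings, we must also deal with L-spaces, which exist in ZFC \cite{Lspace}. We know of no earlier answer to either question.

We settle the question for partial orders in full, and the question for Hausdorff spaces when the character is at most $\cont$; this covers all first countable and all linearly ordered spaces. In both cases it is consistent that only the obvious examples exist. In fact, our proofs rule out not just embeddings but all countable-to-one monotone, respectively continuous, maps into a suitable uncountable subset.

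No new forcing is needed, as we work in the models of \cite{Moore} and \cite{Soukup}. Moore passes from a minimal Aronszajn line to a tree that embeds, on a club, into each of its subtrees, and he refutes the existence of such trees by uniformization and the weak diamond. We keep this plan but replace its first step, which uses the lexicographic representation of Aronszajn lines. Instead, we attach to a partial order or a space a family of only $\cont$ many subsets which is closed under preimages by the relevant maps. Membership in these sets either produces an Aronszajn tree or leaves us with few enough maps to diagonalize against.

\medskip

Section \ref{sec:prelim} isolates the property of the two models that we use (Main Lemma \ref{lm:main}). In Section \ref{sec:outline}, we state Main Theorem \ref{thm:main} on set systems and deduce the results on partial orders and spaces (Main Corollary \ref{cor:main}). The Main Theorem is proved in Section \ref{sec:proof}. The last section contains an example and some questions that remain.

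\section{Preliminaries on trees and club maps}\label{sec:prelim}

\subsection*{Notation}
We write $\cont=2^{\aleph_0}$. A map is \emph{countable-to-one} if all its fibres are countable. A map $f$ between partial orders is \emph{monotone} if $x\le y$ implies $f(x)\le f(y)$, and it is an \emph{embedding} if the converse holds as well. An \emph{antichain} is a set of pairwise incomparable elements. When we force with a tree, higher nodes are stronger conditions.

\subsection*{Trees}
Unless we say otherwise, a tree $A$ is a set of sequences from $\omega^{<\omg}$ that is closed under restrictions and ordered by extension. Its $\alpha$th level is $A_\alpha=A\cap\omega^\alpha$. We put $A_{<\delta}=\bigcup_{\alpha<\delta}A_\alpha$ and $A\uhr D=\bigcup_{\alpha\in D}A_\alpha$. The tree $A$ is \emph{Aronszajn} if each $A_\alpha$ is countable and nonempty, but no $b\in\omega^{\omg}$ has all of its proper initial segments in $A$. A \emph{subtree} of $A$ is a nonempty $S\subseteq A$, closed under restrictions, in which every node has extensions on all higher levels.

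\begin{dfn}
Let $A$ be an Aronszajn tree and $S$ a subtree of $A$. A \emph{club map} from $A$ to $S$ is a function $h:A\uhr D\to S\uhr D$, where $D\subseteq\omg$ is a club, such that $h[A_\delta]\subseteq S_\delta$ for $\delta\in D$ and
\[
h(t\uhr\gamma)=h(t)\uhr\gamma\quad\text{whenever $t\in A_\delta$ and $\gamma<\delta$ are in $D$.}
\]
We call $A$ \emph{club-irreducible} if it has a club map to each of its subtrees.
\end{dfn}

Club maps are not required to be injective. This is the difference from the club-minimal trees of \cite{Moore}. The name is borrowed from Todorcevic's irreducible trees \cite{Lip}.

A Suslin tree $R$ is \emph{full} if, for any distinct nodes $a_1,\dots,a_n$ on one level of $R$, the \emph{derived tree}
\[
\{(t_1,\dots,t_n): t_i\ge a_i \text{ for all $i$, and the $t_i$ lie on one level}\},
\]
ordered coordinatewise, is Suslin. For a derived tree $R'$ and $u\in R'$, the cone $R'_u=\{r\in R':r\ge u\}$ is again a derived tree.

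\subsection*{Uniformization and the weak diamond}
A \emph{ladder system} $\underline\eta$ assigns to each countable limit ordinal $\delta$ a cofinal set $\eta_\delta\subseteq\delta$ of order type $\omega$. The next notion is from \cite{Moore}.

\begin{dfn}
Let $A$ be an Aronszajn tree, $\underline\eta$ a ladder system and $g:\omg\to2$. An \emph{$A$-uniformization of $g$ on $\underline\eta$} is a function $\varphi:S\to 2$ on a subtree $S$ of $A$ such that, for each limit $\delta$ and each $s\in S_\delta$, we have $\varphi(s\uhr\xi)=g(\delta)$ for all but finitely many $\xi\in\eta_\delta$.
\end{dfn}

We quote two consistency results. The first is a special case of \cite[Theorem 1.9]{Moore}. The second is established in the proof of \cite[Main Corollary 2.3]{Soukup}, which builds on the iteration of Abraham and Shelah \cite{AS}.

\begin{thm}\label{thm:models}
Each of the following is consistent with $\mathrm{ZFC}+\mathrm{CH}$.
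\begin{enumerate}[(a)]
\item \textup{(Moore)} There is a ladder system $\underline\eta$ such that, for every Aronszajn tree $A$, every $g:\omg\to2$ has an $A$-uniformization on $\underline\eta$.
\item \textup{(Soukup)} There are a ladder system $\underline\eta$ and a full Suslin tree $R$ such that, for every Aronszajn tree $A$, either some derived tree of $R$ forces that $A$ has an uncountable branch, or every $g:\omg\to2$ has an $A$-uniformization on $\underline\eta$.
\end{enumerate}
\end{thm}

We also need the weak diamond of Devlin and Shelah \cite{DS}.

\begin{fact}\label{fact:wd}
Assume $2^{\aleph_0}<2^{\aleph_1}$. Let $(W_\delta)_{\delta<\omg}$ be a continuous increasing sequence of countable sets with uncountable union $W$, and let $F_\delta:\mc P(W_\delta)\to2$ for $\delta<\omg$. Then there is $g:\omg\to2$ such that, for every $U\subseteq W$, the set $\{\delta: g(\delta)\neq F_\delta(U\cap W_\delta)\}$ is stationary.
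\end{fact}

The usual statement is the case $W_\delta=\delta$. The general case follows because any bijection from $W$ to $\omg$ maps $W_\delta$ onto $\delta$ for club many $\delta$.

\subsection*{The main lemma}
We now check that neither model has a club-irreducible tree. The next two lemmas are versions of \cite[Lemma 3.3]{Moore} and of the rigidity argument in \cite[Main Lemma 1.8]{Soukup}. Those results concern injective maps, so we give full proofs.

\begin{lemma}\label{lm:unif}
Assume CH. Let $A$ be an Aronszajn tree and $\underline\eta$ a ladder system. If every $g:\omg\to2$ has an $A$-uniformization on $\underline\eta$, then $A$ is not club-irreducible.
\end{lemma}

\begin{proof}
Fix $t_\delta\in A_\delta$ for each $\delta<\omg$. Let $W_\delta$ be the disjoint union of $A_{<\delta}\times2$ and $A_{<\delta}\times A_{<\delta}$, and regard a subset of $W_\delta$ as a pair $(\varphi,h)$ of relations. Put $F_\delta(\varphi,h)=1$ if $\delta$ is a limit ordinal, $\varphi$ and $h$ are functions, the set
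\[
b=\bigcup\{h(t_\delta\uhr\gamma):\gamma<\delta,\ t_\delta\uhr\gamma\in\dom h\}
\]
is a sequence of length $\delta$, and $\varphi(b\uhr\xi)$ is defined and equal to $1$ for all but finitely many $\xi\in\eta_\delta$. In all other cases put $F_\delta(\varphi,h)=0$.

Take $g$ from Fact \ref{fact:wd}, and let $\varphi:S\to2$ be an $A$-uniformization of $g$. Suppose that $h:A\uhr D\to S\uhr D$ is a club map. If $\delta$ is a limit point of $D$, then the sequence $b$ computed from $h\uhr A_{<\delta}$ is $h(t_\delta)$, which belongs to $S_\delta$. So $\varphi(b\uhr\xi)=g(\delta)$ for all but finitely many $\xi\in\eta_\delta$, and therefore
\[
F_\delta(\varphi\uhr A_{<\delta},h\uhr A_{<\delta})=g(\delta).
\]
This holds for club many $\delta$, against the choice of $g$. Hence $A$ has no club map to $S$.
\end{proof}

\begin{lemma}\label{lm:suslin}
Let $R$ be a full Suslin tree and $A$ an Aronszajn tree. If a derived tree $R'$ of $R$ forces that $A$ has an uncountable branch, then $A$ is not club-irreducible.
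\end{lemma}

\begin{proof}
Let $\dot b$ be an $R'$-name for such a branch, viewed as an element of $\omega^{\omg}$. Every cone of $R$ is Suslin, so every node of $R$ has two distinct extensions on each sufficiently high level. Thus we can pick $u=(u_1,\dots,u_n)$ and $v=(v_1,\dots,v_n)$ on one level of $R'$ with $u_i\ne v_i$ for all $i$. These $2n$ nodes are distinct, and the derived tree they determine is dense in $R'_u\times R'_v$. So this product is ccc, and $R'_u$ stays ccc after forcing with $R'_v$.

The set
\[
S=\{s\in A: \text{some $r\in R'_u$ forces $s\subseteq\dot b$}\}
\]
is a subtree of $A$. Suppose that $h:A\uhr D\to S\uhr D$ is a club map. Let $G\subseteq R'$ be generic over $V$ with $v\in G$, and work in $V[G]$. Then
\[
c=\bigcup_{\delta\in D}h(\dot b^G\uhr\delta)
\]
is an uncountable branch of $S$. For $\alpha<\omg$, let $E_\alpha$ be the set of $r\in R'_u$ which force over $V$ that $c\uhr\alpha\subseteq\dot b$. Each $E_\alpha$ is nonempty, upward closed and an element of $V$, and these sets decrease as $\alpha$ grows.

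We claim that there is $r\in R'_u$ above which every $E_\alpha$ is dense. Otherwise, densely many $r\in R'_u$ have no extension in $E_{\alpha(r)}$ for some $\alpha(r)<\omg$. Choose a maximal antichain $I$ of $R'_u$ consisting of such nodes. It is countable, so $\alpha=\sup_{r\in I}\alpha(r)<\omg$. Any element of $E_\alpha$ has a common extension with some $r\in I$. This extension lies in $E_\alpha\subseteq E_{\alpha(r)}$, a contradiction.

For $r$ as in the claim and any $\alpha<\omg$, the condition $r$ forces over $V$ that $c\uhr\alpha\subseteq\dot b$. So, in $V$, the single condition $r$ decides every proper initial segment of $\dot b$. This gives an uncountable branch of $A$ in $V$, which is impossible.
\end{proof}

Applying the two lemmas in the model of Theorem \ref{thm:models}(b), we get the following.

\begin{mlemma}\label{lm:main}
It is consistent that CH holds, a Suslin tree exists, and no Aronszajn tree is club-irreducible.
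\end{mlemma}

If the Suslin tree is not wanted, Theorem \ref{thm:models}(a) and Lemma \ref{lm:unif} suffice.

\section{Set systems and the outline of the argument}\label{sec:outline}

Let $X$ be a set of size $\aleph_1$ and $\mc C$ a family of subsets of $X$.

\begin{dfn}
The family $\mc C$ is \emph{splitting} if for every uncountable $Z\subseteq X$ there is $C\in\mc C$ such that both $Z\cap C$ and $Z\setminus C$ are uncountable. A map $f:X\to X$ is \emph{$\mc C$-measurable} if $f^{-1}[C]\in\mc C$ for all $C\in\mc C$.
\end{dfn}

No closure properties of $\mc C$ are assumed.

\begin{mthm}\label{thm:main}
Under CH, the following are equivalent.
\begin{enumerate}
\item No Aronszajn tree is club-irreducible.
\item If $|X|=\aleph_1$ and $\mc C$ is a splitting family of at most $\cont$ subsets of $X$, then there is an uncountable $Y\subseteq X$ which does not contain the range of any countable-to-one $\mc C$-measurable map $f:X\to X$.
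\end{enumerate}
\end{mthm}

We postpone the proof to Section \ref{sec:proof} and turn to the applications. Both here and there we use Sierpi\'nski's diagonal argument in the following form.

\begin{obs}\label{obs:diag}
Let $Z$ be uncountable, and let $\mc F$ be a family of at most $\aleph_1$ functions whose ranges are uncountable subsets of $Z$. Then some uncountable $Y\subseteq Z$ contains the range of no member of $\mc F$.
\end{obs}

\begin{proof}
We may assume $\mc F=\{f_\xi:\xi<\omg\}$, with repetitions allowed. Recursively choose $y_\xi\in Z$ and $z_\xi\in\ran f_\xi$ so that all the chosen points are distinct. Let $Y=\{y_\xi:\xi<\omg\}$.
\end{proof}

\subsection*{Partial orders}
The family that we use is that of all upward closed sets. In general it has size $2^{\aleph_1}$, but we can make it small by passing to a subset and, if necessary, reversing the order.

\begin{thm}\label{thm:posets}
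Assume that CH holds and no Aronszajn tree is club-irreducible. Let $P$ be an uncountable partial order which contains no copy of $\omg$ or $-\omg$ and no uncountable antichain. Then there is an uncountable $Y\subseteq P$ such that no monotone map $P\to Y$ is countable-to-one.
\end{thm}

\begin{proof}
Call a sequence $(q_\xi)_{\xi<\omg}$ in a partial order \emph{bad} if $q_\xi\not\le q_\eta$ whenever $\xi<\eta$. The terms of a bad sequence are distinct.

\begin{clm}
There is $Q\subseteq P$ of size $\aleph_1$ such that $Q$ or its reverse has no bad sequence.
\end{clm}

\begin{proof}
If $P$ has no bad sequence, any subset of size $\aleph_1$ will do. Otherwise, let $(q_\xi)_{\xi<\omg}$ be bad and put $Q=\{q_\xi:\xi<\omg\}$. Suppose that the reverse of $Q$ has a bad sequence too. Passing to a subsequence, we may write it as $(q_{\xi_\nu})_{\nu<\omg}$ with $\xi_\nu$ strictly increasing. For $\mu<\nu$ we then have both $q_{\xi_\mu}\not\le q_{\xi_\nu}$ and $q_{\xi_\mu}\not\ge q_{\xi_\nu}$. This is an uncountable antichain in $P$, a contradiction.
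\end{proof}

The hypotheses and the conclusion of the theorem are unchanged when $P$ is reversed. So we may assume that $Q$ has no bad sequence. Let $\mc C$ be the family of upward closed subsets of $Q$.

\begin{clm}
$\mc C$ is a splitting family of size at most $\cont$.
\end{clm}

\begin{proof}
Each $C\in\mc C$ is the upward closure of a countable set. Indeed, otherwise we could choose $q_\xi\in C$ outside the upward closure of $\{q_\zeta:\zeta<\xi\}$ for all $\xi<\omg$, and this sequence would be bad. Hence $|\mc C|\le\aleph_1^{\aleph_0}=\cont$.

Suppose that no member of $\mc C$ splits the uncountable set $Z\subseteq Q$. Then for each $z\in Z$, the set $Z_z=\{z'\in Z:z'\ge z\}$ is countable or co-countable in $Z$. Let $Z^0$ be the set of those $z$ for which $Z_z$ is countable. If $Z^0$ were uncountable, we could choose a bad sequence by taking $z_\xi\in Z^0\setminus\bigcup_{\zeta<\xi}Z_{z_\zeta}$. So $Z^0$ is countable. But now we can recursively choose distinct points
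\[
z_\xi\in (Z\setminus Z^0)\cap\bigcap_{\zeta<\xi}Z_{z_\zeta}\qquad(\xi<\omg),
\]
and they form a copy of $\omg$ in $P$, a contradiction.
\end{proof}

Let $Y\subseteq Q$ be given by the Main Theorem. If $f:P\to Y$ is monotone, then preimages of upward closed sets under $f\uhr Q$ are upward closed. So $f\uhr Q$ is $\mc C$-measurable, and hence it is not countable-to-one.
\end{proof}

\subsection*{Topological spaces}
Here the family of open sets plays the same role.

\begin{thm}\label{thm:spaces}
Assume that CH holds and no Aronszajn tree is club-irreducible. Let $X$ be an uncountable Hausdorff space of character at most $\cont$ with no uncountable discrete subspace. Then there is an uncountable $Y\subseteq X$ such that no continuous map $X\to Y$ is countable-to-one.
\end{thm}

\begin{proof}
It is enough to prove the conclusion for some uncountable subspace of $X$. So we may assume that $|X|=\aleph_1$, and then $X$ has a base of size at most $\cont$.

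First, suppose that $X$ is hereditarily Lindel\"of, and let $\mc C$ be its topology. Every open set is a countable union of basic sets, so $|\mc C|\le\cont$. Let $Z\subseteq X$ be uncountable. The points of $Z$ that have a neighbourhood meeting $Z$ in a countable set form a Lindel\"of, locally countable space, so there are only countably many of them. Pick two other points of $Z$, with disjoint open neighbourhoods $C$ and $C'$. Both $Z\cap C$ and $Z\cap C'$ are uncountable, so $C$ splits $Z$. Thus $\mc C$ is splitting. Continuous maps are $\mc C$-measurable, and the Main Theorem gives $Y$.

Second, suppose that $X$ is not hereditarily Lindel\"of. Then there are distinct points $z_\xi$ and open sets $U_\xi\ni z_\xi$, for $\xi<\omg$, such that $z_\eta\notin U_\xi$ whenever $\xi<\eta$. We show that $Z=\{z_\xi:\xi<\omg\}$ is separable. If not, then no initial segment $\{z_\xi:\xi<\alpha\}$ is dense in $Z$. So we can choose an increasing sequence $(\xi_\nu)_{\nu<\omg}$ such that $z_{\xi_\nu}$ is outside the closure of $\{z_{\xi_\mu}:\mu<\nu\}$ for every $\nu$. The points $z_{\xi_\nu}$ then form an uncountable discrete subspace, a contradiction.

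As $Z$ is Hausdorff, a continuous map $Z\to Z$ is determined by its values on a countable dense set. So there are at most $\aleph_1^{\aleph_0}=\aleph_1$ such maps. Apply Observation \ref{obs:diag} to those which are countable-to-one.
\end{proof}

We can now collect the results announced in the introduction.

\begin{mcor}\label{cor:main}
It is consistent with CH and the existence of a Suslin tree that
\begin{enumerate}
\item the only minimal uncountable partial orders are $\omg$, $-\omg$ and the antichain of size $\aleph_1$, and
\item the only minimal uncountable Hausdorff space of character at most $\cont$ is the discrete space of size $\aleph_1$.
\end{enumerate}
\end{mcor}

\begin{proof}
Work in the model of Main Lemma \ref{lm:main}, and let $P$ be a minimal partial order. Embeddings are monotone and injective, so by Theorem \ref{thm:posets}, $P$ contains a copy of $\omg$, of $-\omg$, or of the antichain of size $\aleph_1$. By minimality, $P$ embeds into that copy. Each of these three orders is isomorphic to all of its uncountable subsets, and (1) follows. Similarly, a space as in (2) has a discrete subspace of size $\aleph_1$ by Theorem \ref{thm:spaces}, and it embeds into that subspace.
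\end{proof}

\section{Proving the main theorem}\label{sec:proof}

We assume CH throughout this section. The applications use the implication from (1) to (2), so we begin with it.

\subsection*{The types of points}
Let $X$ and $\mc C$ be as in (2). By CH, we can write $\mc C=\{C_\alpha:\alpha<\omg\}$, with repetitions allowed. For $x\in X$, define $\chi_x\in2^{\omg}$ by
\[
\chi_x(\alpha)=1\iff x\in C_\alpha,
\]
and for $\delta<\omg$ let $K_\delta=\{\chi_x\uhr\delta:x\in X\}$. The proof splits according to the sizes of these sets.

\subsection*{The case when some $K_\delta$ is uncountable}
Fix such a $\delta$, and choose an uncountable $Z\subseteq X$ on which $z\mapsto\chi_z\uhr\delta$ is injective. Let $f$ be a $\mc C$-measurable map with range in $Z$. For $x\in X$ and $\alpha<\delta$, we have $\chi_{f(x)}(\alpha)=1$ if and only if $x\in f^{-1}[C_\alpha]$. So the sequence
\[
(f^{-1}[C_\alpha])_{\alpha<\delta}\in\mc C^{\delta}
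\]
determines $\chi_{f(x)}\uhr\delta$, and hence $f(x)$, for every $x$. It follows that there are at most $\aleph_1^{\aleph_0}=\aleph_1$ such maps $f$. The countable-to-one maps among them have uncountable ranges, so Observation \ref{obs:diag} gives the required $Y\subseteq Z$.

\subsection*{The case when every $K_\delta$ is countable}
Let
\[
A=\{s\in2^{<\omg}: s\subseteq\chi_x\text{ for uncountably many }x\in X\}.
\]

\begin{clm}
$A$ is an Aronszajn tree.
\end{clm}

\begin{proof}
Clearly $A$ is closed under restrictions. As $A_\delta\subseteq K_\delta$, each level is countable. Each level is nonempty because $X$ is uncountable while $K_\delta$ is countable.

Suppose that $b\in2^{\omg}$ is a branch of $A$. Choose distinct points $x_\xi\in X$ with $b\uhr\xi\subseteq\chi_{x_\xi}$ for $\xi<\omg$. Each $C_\alpha$ contains either all or none of the $x_\xi$ with $\xi>\alpha$. So no member of $\mc C$ splits $\{x_\xi:\xi<\omg\}$, a contradiction.
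\end{proof}

By (1), there is a subtree $S$ of $A$ such that $A$ has no club map to $S$. Every node of $S$ is extended by $\chi_y$ for uncountably many $y$. So we can choose distinct points $y_\xi\in X$ such that
\[
\chi_{y_\xi}\uhr\xi\in S\qquad(\xi<\omg).
\]
Put $Y=\{y_\xi:\xi<\omg\}$. The next claim shows that $Y$ is as required.

\begin{clm}
If there is a countable-to-one $\mc C$-measurable map $f$ with range in $Y$, then $A$ has a club map to $S$.
\end{clm}

\begin{proof}
Choose $k:\omg\to\omg$ with $f^{-1}[C_\alpha]=C_{k(\alpha)}$ for all $\alpha$. Then
\[
\chi_{f(x)}(\alpha)=\chi_x(k(\alpha))\qquad(x\in X,\ \alpha<\omg).\tag{$*$}
\]
Let $D$ be the club of those $\delta<\omg$ which are closed under $k$. For $\delta\in D$ and $s\in A_\delta$, define $h(s)\in2^\delta$ by
\[
h(s)(\alpha)=s(k(\alpha))\qquad(\alpha<\delta).
\]
It is immediate that $h(s\uhr\gamma)=h(s)\uhr\gamma$ for $\gamma\in D\cap\delta$.

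It remains to see that $h(s)\in S$. There are uncountably many $x$ with $s\subseteq\chi_x$, and $f$ is countable-to-one. So for one such $x$ we have $f(x)=y_\xi$ with $\xi\ge\delta$. By $(*)$, $h(s)=\chi_{y_\xi}\uhr\delta$. This is a restriction of $\chi_{y_\xi}\uhr\xi\in S$, so it belongs to $S$.
\end{proof}

This completes the proof that (1) implies (2).

\subsection*{The converse}
Suppose that $A$ is a club-irreducible Aronszajn tree, and let $X=A$. Say that $C\subseteq A$ is \emph{decided at level $\alpha$} if, for nodes $t$ of height at least $\alpha$, whether $t\in C$ depends only on $t\uhr\alpha$. Such a set is also decided at all higher levels. Let $\mc C$ consist of the sets that are decided at some level. A set decided at level $\alpha$ is determined by its intersection with the countable set $A_{<\alpha+1}$, so $|\mc C|\le\cont$.

Given an uncountable $Y\subseteq A$, let $S$ be the set of nodes with uncountably many extensions in $Y$. Since the levels of $A$ are countable, $S$ is a subtree. It is not a branch, so it has two distinct nodes on some level. The set of all extensions of either node belongs to $\mc C$ and splits $Y$. Thus $\mc C$ is splitting.

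Now let $h:A\uhr D\to S\uhr D$ be a club map. For $t\in A$ with $\htt(t)\ge\min D$, let $\delta(t)$ be the largest element of $D$ that is at most $\htt(t)$. By a recursion of length $\omg$, choose an injection $f:A\to Y$ such that $f(t)$ extends $h(t\uhr\delta(t))$ for all these $t$. This is possible because each node of $S$ has uncountably many extensions in $Y$. If $\alpha\in D$ and $\htt(t)\ge\alpha$, then $f(t)\uhr\alpha=h(t\uhr\alpha)$. Hence, if $C$ is decided at a level $\alpha\in D$, then so is $f^{-1}[C]$. So $f$ is a $\mc C$-measurable injection into $Y$. As $Y$ was arbitrary, (2) fails. The Main Theorem is proved.

\section{Final remarks}

Minimal partial orders need not be chains or antichains. To see this, we combine Sierpi\'nski's order \cite{Si33} with the construction in \cite[Section 3]{CEM}. Under $\diamondsuit$, that construction gives a special Aronszajn tree $T$ of integer sequences, whose uncountable antichains are Countryman lines in the lexicographic order $<_{\rm lex}$, with the following property. For every downward closed $S\subseteq T$ of height $\omg$, there is a map $\phi:T\to S$ that preserves $<_{\rm lex}$ and incomparability.

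\begin{prop}\label{prop:example}
$\diamondsuit$ implies that there is a minimal uncountable partial order in which all chains and all antichains are countable.
\end{prop}

\begin{proof}
Let $X=\{x_\xi:\xi<\omg\}$ be an antichain of $T$, enumerated without repetitions. Put $x_\xi\prec x_\eta$ if $\xi<\eta$ and $x_\xi<_{\rm lex}x_\eta$. An uncountable chain or antichain of $(X,\prec)$ would give a copy of $\omg$ or $-\omg$ in $(X,<_{\rm lex})$, and a Countryman line has neither.

Let $Y\subseteq X$ be uncountable. Let $S$ be the set of nodes of $T$ with uncountably many extensions in $Y$, and take $\phi:T\to S$ as above. Recursively choose $f(x_\xi)\in Y$ extending $\phi(x_\xi)$, with an index larger than the indices of all $f(x_\zeta)$ for $\zeta<\xi$. The nodes $\phi(x_\xi)$ are pairwise incomparable, so $f$ preserves $<_{\rm lex}$. It preserves the order of the indices too, and hence it embeds $(X,\prec)$ into $(Y,\prec)$.
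\end{proof}

So the existence of a minimal partial order that is neither a chain nor an antichain is independent of $\mathrm{ZFC}+\mathrm{CH}$. We do not know whether such an order can exist in the absence of its linear counterparts.

\begin{quest}
Is it consistent that $\pm\omg$ are the only minimal uncountable linear orders, while some minimal uncountable partial order has no uncountable chains or antichains?
\end{quest}

Theorem \ref{thm:spaces} needs a separation axiom beyond $T_1$, as the cofinite topology on $\omg$ shows. The bound on the character was used only to count the open sets of a hereditarily Lindel\"of space. Thus, in our model, any non-discrete minimal Hausdorff space would be hereditarily Lindel\"of and of weight greater than $\cont$. We have not been able to exclude this case.

\begin{quest}
Is it consistent that every minimal uncountable Hausdorff space is discrete?
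\end{quest}

Finally, one may ask the same about graphs and their induced subgraphs. Consistently, there is a minimal uncountable graph that is neither complete nor empty (see \cite{smooth}), and the comparability graph of the order in Proposition \ref{prop:example} is another example. Our method does not apply directly, since we see no family of only $\cont$ sets that contains all neighbourhoods and is closed under preimages by embeddings.

\begin{quest}
Is it consistent that every minimal uncountable graph is complete or empty?
\end{quest}

\begin{thebibliography}{99}

\bibitem{AS} U. Abraham and S. Shelah, \emph{Isomorphism types of Aronszajn trees}, Israel J. Math. 50 (1985), 75--113.

\bibitem{B73} J. E. Baumgartner, \emph{All $\aleph_1$-dense sets of reals can be isomorphic}, Fund. Math. 79 (1973), 101--106.

\bibitem{B82} J. E. Baumgartner, \emph{Order types of real numbers and other uncountable orderings}, in: Ordered Sets (Banff, 1981), Reidel, 1982, 239--277.

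\bibitem{Brian} W. R. Brian, \emph{The Toronto problem}, Topology Appl. 162 (2014), 76--90.

\bibitem{CEM} J. Cummings, T. Eisworth and J. T. Moore, \emph{On minimal non-$\sigma$-scattered linear orders}, Adv. Math. 441 (2024); arXiv:2304.03389.

\bibitem{DS} K. J. Devlin and S. Shelah, \emph{A weak version of $\diamondsuit$ which follows from $2^{\aleph_0}<2^{\aleph_1}$}, Israel J. Math. 29 (1978), 239--247.

\bibitem{DM} B. Dushnik and E. W. Miller, \emph{Concerning similarity transformations of linearly ordered sets}, Bull. Amer. Math. Soc. 46 (1940), 322--326.

\bibitem{GS} J. Ginsburg and B. Sands, \emph{Minimal infinite topological spaces}, Amer. Math. Monthly 86 (1979), 574--576.

\bibitem{LM} H. Lamei Ramandi and J. T. Moore, \emph{There may be no minimal non $\sigma$-scattered linear orders}, arXiv:1707.05661.

\bibitem{Lspace} J. T. Moore, \emph{A solution to the L space problem}, J. Amer. Math. Soc. 19 (2006), 717--736.

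\bibitem{Moore} J. T. Moore, \emph{$\omega_1$ and $-\omega_1$ may be the only minimal uncountable linear orders}, Michigan Math. J. 55 (2007), 437--457.

\bibitem{Si32} W. Sierpi\'nski, \emph{Sur un probl\`eme concernant les types de dimensions}, Fund. Math. 19 (1932), 65--71.

\bibitem{Si33} W. Sierpi\'nski, \emph{Sur un probl\`eme de la th\'eorie des relations}, Ann. Scuola Norm. Sup. Pisa (2) 2 (1933), 285--287.

\bibitem{Soukup} D. T. Soukup, \emph{A model with Suslin trees but no minimal uncountable linear orders other than $\omega_1$ and $-\omega_1$}, Israel J. Math. 233 (2019); arXiv:1803.03583.

\bibitem{ssl} D. T. Soukup, \emph{Uncountable strongly surjective linear orders}, arXiv:1706.10171.

\bibitem{smooth} L. Soukup, \emph{Smooth graphs}, arXiv:math/9712271.

\bibitem{Lip} S. Todorcevic, \emph{Lipschitz maps on trees}, J. Inst. Math. Jussieu 6 (2007), 527--556.

\end{thebibliography}

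\end{document}
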